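# Chevalley restriction, affine quotients and uniqueness of Jordan decompositions for Lie algebras and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the main theorem of Spice and Tsai on the adjoint and coadjoint representations of a reductive group. We compute both invariant rings over every commutative ring, with no excluded groups. We give a necessary and sufficient condition for an element of $\mathfrak g^*$ to have a unique Jordan decomposition. We determine when $\mathfrak g/\!/G$ and $\mathfrak g^*/\!/G$ are affine spaces, for all reductive groups in odd characteristic and all almost simple groups in characteristic 2. Of the four statements conjectured by Spice and Tsai, one is proved and three are disproved.

## 1. Introduction

### Notation

Let $G$ be a split connected reductive group over $\mathbb Z$, or a base change of it, and let $G^\vee$ be its dual group. Fix a split maximal torus and a Borel subgroup $T\subset B=TU$, with roots $\Phi\supset\Phi^+$, Weyl group $W$ and reflections $w_\alpha$. Put $h_\alpha=d\alpha^\vee(1)$. The letter $k$ denotes an algebraically closed field of characteristic $p$.

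Let $E$ be $\mathfrak g$ or $\mathfrak g^*$, with weight decomposition $E=E_0\oplus\bigoplus_\alpha E_\alpha$. Write $X_\alpha$ for the components of $X\in E$, and put $E(\Theta)=\bigoplus_{\alpha\in\Theta}E_\alpha$. Let $L$ be the lattice dual to $E_0$, and define $(a_\alpha,b_\alpha)\in L\times E_0$ by

- $L=X^*(T)$ and $(a_\alpha,b_\alpha)=(\alpha,\alpha^\vee)$ if $E=\mathfrak g$;
- $L=X_*(T)$ and $(a_\alpha,b_\alpha)=(\alpha^\vee,\alpha)$ if $E=\mathfrak g^*$.

Over $k$, for $s\in E_0$, put $\Phi_s=\{\alpha:a_\alpha(s)=0\}$ and $\Phi_s^+=\Phi_s\cap\Phi^+$. We call a pair $(T,B)$ *adapted* to $X$ if $X\in s+E(\Phi_s^+)$ for some $s\in E_0$. The *Jordan decompositions* of $X$ are the expressions $X=s+\nu$ arising from adapted pairs. For $\mathfrak g^*$ this is the definition of Kac and Weisfeiler [KW], in the form of [ST, Remark 2.1].

### Previous results

Building on [SS] and [KW], Spice and Tsai [ST, Theorem 1.1] prove over $k$ that Jordan decompositions exist and that all semisimple parts of an element are $G$-conjugate. With $E^{\rm ss}$ the set of semisimple elements, they also prove that in
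$$E_0/\!/W\longrightarrow\overline{E^{\rm ss}}/\!/G\longrightarrow E/\!/G$$
the first map is an isomorphism and the second is bijective on $k$-points. They give examples of non-uniqueness in $\mathfrak g^*$. They prove uniqueness when $\Phi_s$ is closed in $\Phi$, and when $X$ is semisimple or nilpotent [ST, §§7–9]. They leave the following open.

- **Conjecture 1.2.** (i) The second map above is a universal homeomorphism. (ii) $E/\!/G$ is an affine space.
- **Conjecture 8.4.** If $s$ is a semisimple part of $X\in\mathfrak g^*$, then (i) $C_G(s)^\circ$ contains a maximal torus of $C_G(X)^\circ$, and (ii) every semisimple part of $X$ is $C_G(X)^\circ$-conjugate to $s$.
- **Remark 3.2.** Is $X\in\mathfrak g^*$ semisimple if $C_G(X)^\circ$ is reductive?

For $E=\mathfrak g$, Chevalley restriction over an arbitrary base is due to Chaput and Romagny [CR], who also treat the exception $\mathrm{Sp}_{2n}$, and to Bouthier and Česnavičius [BČ, §4.1].

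Demazure [De] proved that Weyl group invariants are polynomial away from torsion primes. At torsion primes, particular cases are settled by Nakajima [Na], by Kemper and Malle [KM] (irreducible reflection groups), and by Totaro [To] (spin groups). Ishiguro, Koba, Miyauchi and Takigawa treat the lattice of $\mathrm{PSp}_{2n}$ for several $n\le8$; see [IKMT]. Notbohm solved the analogous problem over $\mathbb Z_p$ for odd $p$; see [AGMV, §12], which also has partial results over $\mathbb F_p$.

### New results

The divided difference operator $\partial_\alpha f=(f-w_\alpha f)/a_\alpha$ acts on $S=\operatorname{Sym}_{\mathbb Z}L$. For a commutative ring $R$, extend it linearly to $S_R=S\otimes R=R[E_0]$. Invariants of $G$ are taken scheme-theoretically.

Call a direct factor of $G$ *special* if it is some $\mathrm{Sp}_{2n}$ (when $E=\mathfrak g$) or some $\mathrm{SO}_{2n+1}$ (when $E=\mathfrak g^*$), with $n\geq1$. Write $G=G'\times\prod G_i$, where the $G_i$ are special and $G'$ has no special factor. Let $m$ be the sum of the ranks of the $G_i$. Primes on other symbols refer to $G'$.

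**Theorem A.** *For every $G$, every commutative ring $R$, and $E=\mathfrak g$ or $\mathfrak g^*$, restriction is an isomorphism*
$$R[E]^G\xrightarrow{\ \sim\ }\{f\in S_R:\partial_\alpha f=0\text{ for all }\alpha\in\Phi\}.$$
*Consequently:*

1. *$R[\mathfrak g^*]^G\cong R[\operatorname{Lie}G^\vee]^{G^\vee}$ as graded algebras.*
2. *$R[\mathfrak{so}_{2n+1}^*]^{\mathrm{SO}_{2n+1}}$ is a polynomial algebra on generators of degrees $2,4,\dots,2n$.*
3. *Over $k$, the map $\overline{E^{\rm ss}}/\!/G\to E/\!/G$ is an isomorphism if $p\ne2$. If $p=2$, it is the product of the identity of $E'/\!/G'$ and the Frobenius morphism of $\mathbb A^m$. It is then a finite flat universal homeomorphism of degree $2^m$.*

This proves Conjecture 1.2(i) in an explicit form. The new content is the coadjoint case and the uniform description.

For $s\in\mathfrak t^*$ put
$$\Psi_s=\{\beta\in\Phi_s:\ \alpha+\beta\in\Phi\setminus\Phi_s\text{ for some }\alpha\in\Phi_s\}.$$

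**Theorem B.** *Work over $k$.*

1. *Let $X=s+\nu$ be a Jordan decomposition in $\mathfrak g^*$, with adapted pair $(T,B)$. It is the only Jordan decomposition of $X$ if and only if $X_\beta=0$ for all $\beta\in\Psi_s$. Otherwise $X$ has infinitely many.*
2. *For $G=\mathrm{Sp}_6$ and $p=2$, some $X\in\mathfrak g^*$ has two Jordan decompositions whose nilpotent parts are not $G$-conjugate. Both parts of Conjecture 8.4 fail for this $X$.*
3. *If $X\in E$ and $C_G(X)^\circ_{\rm red}$ is reductive, then $X$ is semisimple.*

Recall that $p$ is a *torsion prime* for $G$ if $X_*(T)/\mathbb Z\Phi^\vee$ has $p$-torsion, or if $p$ is a torsion prime of a component of $\Phi$. The latter are $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

**Theorem C.** *Work over $k$.*

1. *If $p\ge5$, then $\mathfrak g/\!/G$ is an affine space if and only if $p$ is not a torsion prime for $G$.*
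2. *If $p=3$, then $\mathfrak g/\!/G$ is an affine space if and only if $G\cong\mathrm{PGL}_3^{\,a}\times H$, where $a\ge0$ and $3$ is not a torsion prime for $H$.*
3. *If $p=2$ and $G$ is almost simple, then $\mathfrak g/\!/G$ fails to be an affine space exactly when $G$ has type $E_6$, $E_7$ or $E_8$, or when $G$ is one of*
$$\mathrm{SL}_n/\mu_d\ (d\text{ even}),\qquad\mathrm{PSp}_{2n},\qquad\mathrm{PSO}_{2n},\qquad\mathrm{HSpin}_{2n}$$
*with $n\ge6$ even.*

*The same criteria, applied to $G^\vee$, decide whether $\mathfrak g^*/\!/G$ is an affine space. In every negative case the quotient is singular.*

Here $\mathrm{PSp}$ and $\mathrm{PSO}$ are the adjoint groups, and $\mathrm{HSpin}$ is the half-spin group. Thus Conjecture 1.2(ii) is false in every positive characteristic. Individual counterexamples can already be extracted from the literature above; our contribution is the classification. Part 3 extends at once to direct products, hence to all simply connected and all adjoint groups. We do not classify arbitrary central products in characteristic 2.

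## 2. Preliminaries

Choose Chevalley root vectors $e_\alpha$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$, and corresponding root groups $u_\alpha(t)$. Put $(v_\alpha,v'_\alpha)=(-e_\alpha,e_{-\alpha})$ for $E=\mathfrak g$, and $(v_\alpha,v'_\alpha)=(-e_{-\alpha}^*,e_\alpha^*)$ for $E=\mathfrak g^*$. These vectors generate $E_\alpha$ and $E_{-\alpha}$. In both cases the rank-one formulas read, for $x\in E_0$,
$$u_\alpha(t)x=x+t\,a_\alpha(x)v_\alpha,\qquad u_\alpha(t)v'_\alpha=v'_\alpha+t\,b_\alpha+t^2v_\alpha.\tag{1}$$

Put $E_{\ge0}=E_0\oplus E(\Phi^+)$. The existence of Jordan decompositions [ST, Theorem 1.1(ii)] implies that the action map
$$\pi:G\times E_{\ge0}\to E$$
is surjective on points over every algebraically closed field.

Now work over $k$. For $h\ge1$, let $E_{>h}$ be the sum of the $E_\gamma$ with $\operatorname{ht}\gamma>h$. Suppose that $X\in s+E(\Phi^+)$, and that $u$ is a product, in any order, of elements $u_\gamma(t_\gamma)$ for distinct roots of height at least $h$. Then (1) gives
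$$uX\equiv X+\sum_{\operatorname{ht}\gamma=h}t_\gamma a_\gamma(s)v_\gamma\pmod{E_{>h}}.\tag{2}$$
The next lemma refines the existence argument of [KW].

**Lemma 1.** *Let $\Theta$ be the intersection of $\Phi^+$ with a positive system, and let $U_\Theta\subset U$ be the corresponding subgroup. For $X\in s+E(\Theta)$ there is $u\in U_\Theta$ with $uX\in s+E(\Theta\cap\Phi_s)$. If $X_\gamma=0$ for all $\gamma\notin\Phi_s$ of height less than $h$, we can arrange that*
$$u^{-1}s\equiv s+\sum_{\gamma\notin\Phi_s,\ \operatorname{ht}\gamma=h}X_\gamma\pmod{E_{>h}}.$$

*Proof.* The group $U_\Theta$ preserves $s+E(\Theta)$. For $\gamma\in\Theta\setminus\Phi_s$ of height $h$, choose $t_\gamma$ with $t_\gamma a_\gamma(s)v_\gamma=-X_\gamma$. By (2), the product of these $u_\gamma(t_\gamma)$ removes the unwanted components of height $h$ and leaves lower heights unchanged. Repeat at heights $h+1,h+2,\dots$. Applying (2) to $s$ and $u^{-1}$ gives the congruence. The first assertion is the case $h=1$. ∎

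## 3. Proof of Theorem A

**Lemma 2.** *Let $\varphi:M\to N$ be a map of torsion-free abelian groups that is injective after tensoring with every field. Then its cokernel is torsion-free, and $\varphi\otimes R$ is injective for every $R$.*

*Proof.* Tensoring with $\mathbb Q$ shows that $\varphi$ is injective. If $\ell x=\varphi(y)$ with $\ell$ prime, then $y\in\ell M$, so $x\in\varphi(M)$. The cokernel is therefore torsion-free, hence flat. ∎

Put $A=\mathbb Z[E]$ and $C=\mathbb Z[G\times E_{\ge0}]$. Both are torsion-free, and both become domains after tensoring with any field. Since $\pi$ is surjective, Lemma 2 applies to $\pi^*:A\to C$.

**Step 1: restriction is injective.** Let $F\in R[E]^G$ have restriction $f$. A monomial of weight zero in the coordinates of $E_{\ge0}$ involves only coordinates of $E_0$. Hence
$$(\pi^*F)(g,y)=f(y_0),\tag{3}$$
where $y_0$ is the component of $y$ in $E_0$. As $\pi^*\otimes R$ is injective, $f=0$ implies $F=0$.

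**Step 2: every $\partial_\alpha$ kills $f$.** By $T$-invariance, $F(x+cv'_\alpha+c'v_\alpha)=\phi(x,cc')$ for a polynomial $\phi$ with $\phi(x,0)=f(x)$. Apply $u_\alpha(z)$ to $x+v'_\alpha$. By (1),
$$f(x)=\phi\bigl(x+zb_\alpha,\ z(z+a_\alpha(x))\bigr)\qquad\text{in }S_R[z].$$
So the polynomial $D(x,z)=(f(x+zb_\alpha)-f(x))/z$ is divisible by $z+a_\alpha(x)$. The identity $D(x,-a_\alpha(x))=\partial_\alpha f(x)$ holds for all $f\in S$, hence by linearity for all $f\in S_R$. Therefore $\partial_\alpha f=0$.

**Step 3: every $f\in S^W$ extends to an element of $A^G$.** Over $\mathbb Q$ we have $\mathfrak g\cong\mathfrak g^*$, and the classical Chevalley theorem gives an invariant extension $F\in A\otimes\mathbb Q$. By (3), $\pi^*F\in C$. Since $C/\pi^*A$ is torsion-free, $F\in A$.

**Step 4: special factors.** For a special factor, $L$ has a basis $x_1,\dots,x_n$ in which the $a_\alpha$ are $\pm x_i\pm x_j$ and $\pm2x_i$. The operator attached to $2x_i$ sends $x_i^j$ to $x_i^{j-1}$ for odd $j$, and to $0$ for even $j$. Its kernel thus consists of the polynomials that are even in $x_i$. Since $x_i-x_j$ is not a zero divisor, the kernel of its operator consists of the polynomials symmetric in $x_i,x_j$.

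So over any coefficient ring, the common kernel for this factor is the polynomial algebra on the elementary symmetric functions $\sigma_j(x_1^2,\dots,x_n^2)$. These extend to invariants by Step 3. The common kernel for $G$ is the polynomial algebra in these functions, for all special factors, over the common kernel for $G'$. It remains to prove surjectivity when $G=G'$.

**Step 5: no special factors.** Now every $a_\alpha$ is primitive in $L$ [ST, §4]. Thus $a_\alpha$ is not a zero divisor in $S_R$, and the common kernel is $S_R^W$. As in [SS, CR, BČ], we extend a function over the regular semisimple locus and then exclude poles.

By Step 3, $d=\prod_{\alpha\in\Phi}a_\alpha$ extends to some $\delta\in A^G$. Both $d$ and $\delta$ are nonzero modulo every prime. Let $E_0^\circ\subset E_0$ and $E^\circ\subset E$ be the open subschemes where they are invertible. Consider the action map
$$G/T\times E_0^\circ\longrightarrow E^\circ.$$
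Both sides are smooth over $\mathbb Z$, and the differential is bijective by (1), so the map is étale. It is surjective by Lemma 1 and the surjectivity of $\pi$. By (1), the stabilizer of a geometric point of $E_0^\circ$ has Lie algebra $\mathfrak t$, hence identity component $T$. So an element carrying one such point to another normalizes $T$. The geometric fibres are therefore free $W$-orbits, and the map is a $W$-torsor.

After base change to $R$, any $f\in S_R^W$ thus descends to a $G$-invariant function $F_1/\delta^N$ on $E_R^\circ$. As $\delta$ is not a zero divisor after any base change, $F_1\in R[E]^G$. Its restriction is $d^Nf$. By (3), $\pi^*F_1$ is divisible by $\pi^*\delta^N$.

We claim that Lemma 2 applies to $A/\delta^NA\to C/\delta^NC$. Both groups are torsion-free, because $\delta$ has nonzero image in the domains $A/\ell A$ and $C/\ell C$ for every prime $\ell$. Injectivity over fields can be checked over algebraically closed fields. There, suppose $\pi^*(P/\delta^N)$ is regular, and write $P/\delta^N=P_1/P_2$ in lowest terms. Since $\pi$ is surjective, $P_1$ vanishes wherever $P_2$ does. So $P_2$ is constant, which proves the claim.

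Hence $\delta^N$ divides $F_1$ in $R[E]$, and $F_1/\delta^N$ is the required invariant extension of $f$.

**The consequences.** The data $(L,a_\alpha,b_\alpha)$ are the same for $\mathfrak g^*$ and $\operatorname{Lie}G^\vee$, which gives part 1. Step 4 gives part 2. For part 3, identify $\overline{E^{\rm ss}}/\!/G$ with $E_0/\!/W$ by [ST, Theorem 1.1(v)]. If $p\ne2$, the common kernel is $S_k^W$. If $p=2$, a special factor contributes $k[\sigma_1(x),\dots,\sigma_n(x)]$ to $S_k^W$. It contributes $k[\sigma_1(x)^2,\dots,\sigma_n(x)^2]$ to $k[E]^G$. ∎

## 4. Proof of Theorem B

Take $E=\mathfrak g^*$ in §§4.1–4.4, so that $E_\beta$ is dual to $\mathfrak g_{-\beta}$. We use Chevalley's formula [Ca, §4.3]. If $\gamma\neq\pm\alpha$, the $\alpha$-string through $\gamma$ begins at $\gamma-q\alpha$, and $\gamma+i\alpha$ is a root, then
$$\text{the coefficient of }e_{\gamma+i\alpha}\text{ in }u_\alpha(t)e_\gamma\text{ is }\pm\tbinom{q+i}{i}t^i.\tag{4}$$

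### 4.1. Two lemmas on roots

The group $W(\Phi_s)$ fixes $s$, so it preserves $\Phi_s$ and $\Psi_s$.

**Lemma 3.** *Let $\alpha,\beta\in\Phi_s$ and $\gamma=\alpha+\beta\in\Phi\setminus\Phi_s$. Then their component of $\Phi$ has two root lengths, whose squares have ratio $p$. The roots $\alpha,\beta$ are short, $\gamma$ is long, and $(\alpha,\beta)\ge0$.*

*Proof.* If $(\alpha,\beta)<0$, one of the two Cartan integers is $-1$. Then $\gamma$ is $w_\alpha\beta$ or $w_\beta\alpha$, and so lies in $\Phi_s$. Hence $(\alpha,\beta)\ge0$, and $\gamma$ is longer than both $\alpha$ and $\beta$. If $r\in\{2,3\}$ is the ratio of squared lengths, then $r\gamma^\vee=\alpha^\vee+\beta^\vee$. Applying $s$ gives $r=p$. ∎

**Lemma 4.** *For $\alpha\in\Phi_s^+$, the group $U_\alpha$ fixes $s$ and preserves $E(\Phi_s^+\setminus\Psi_s)$.*

*Proof.* It fixes $s$ by (1). Let $\beta\in\Phi_s^+\setminus\Psi_s$. If $\beta+\alpha$ is not a root, $U_\alpha$ fixes $E_\beta$, so assume that it is a root. Let $\Sigma$ be the irreducible component of $\Phi_s$ containing $\beta$.

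Suppose $\Sigma\cap\Psi_s=\varnothing$. If $\beta'\in\Sigma$ and $\beta'+\alpha\in\Phi$, then $\beta'+\alpha$ lies in $\Phi_s$, hence in $\Sigma$. By induction, every root $\beta+i\alpha$ with $i\geq0$ lies in $\Sigma$, as required.

Suppose $\Sigma\cap\Psi_s\ne\varnothing$. Roots of equal length in $\Sigma$ are conjugate under $W(\Sigma)$. By Lemma 3, $\Psi_s$ therefore contains every root of $\Sigma$ that is short in $\Phi$, so $\beta$ is long. The $\alpha$-string through $\beta$ is then $\beta,\dots,\beta+j\alpha=w_\alpha\beta$, with $j\in\{1,p\}$. By (4), the coefficient of $e_{-\beta}$ in $u_\alpha(t)e_{-\beta-i\alpha}$ is $\pm\binom ji t^i$. This vanishes for $0<i<j$. Hence $U_\alpha E_\beta\subset E_\beta+E_{w_\alpha\beta}$, and $w_\alpha\beta\in\Phi_s^+\setminus\Psi_s$. ∎

### 4.2. The condition implies uniqueness

Call an adapted pair *clean* if $X_\beta=0$ for all $\beta\in\Psi_s$. Both $s$ and this condition depend only on $X$ and the torus.

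**Claim.** *If $(T,B)$ is clean and $(T_1,B)$ is adapted, then $(T_1,B)$ is clean and gives the same semisimple part.*

Write $T_1=u^{-1}Tu$ with $u\in U$. Then $(T,B)$ is adapted to $uX$. The $E_0$-component of $uX$ is still $s$, so $uX\in s+E(\Phi_s^+)$. Since $U$ is the product of its root groups in any order, we can write $u=u_1u_2$ with
$$u_1=\prod_{\gamma\in\Phi^+\setminus\Phi_s}u_\gamma(t_\gamma),\qquad u_2\in\prod_{\alpha\in\Phi_s^+}U_\alpha.$$
By Lemma 4, $u_2X\in s+E(\Phi_s^+\setminus\Psi_s)$. If some $t_\gamma\ne0$, take such a $\gamma$ of least height. Then (2) gives $(uX)_\gamma\ne0$, a contradiction. So $u=u_2$. The pair $(T_1,B)$ therefore gives the semisimple part $u^{-1}s=s$. It is clean because $uX\in s+E(\Phi_s^+\setminus\Psi_s)$. This proves the claim.

Now let $(T,B)$ be clean and let $(T_1,B_1)$ be any adapted pair. The functional $X$ vanishes on the Lie algebras of the unipotent radicals of $B$ and $B_1$. Choose a maximal torus of $G$ in $B\cap B_1$. Relative to it, $X\in E_0\oplus E(\Theta)$, where $\Theta$ is the intersection of the two positive systems. By Lemma 1, it has a conjugate $T_2\subset B\cap B_1$ such that both $(T_2,B)$ and $(T_2,B_1)$ are adapted. Applying the claim to $B$ and then to $B_1$ shows that $T$, $T_2$ and $T_1$ give the same semisimple part.

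### 4.3. Otherwise there are infinitely many decompositions

Suppose $X_\beta\ne0$ with $\beta\in\Psi_s$. Then $\beta>0$. Choose $\alpha\in\Phi_s$ with $\gamma=\alpha+\beta\in\Phi\setminus\Phi_s$. The root $\alpha'=-w_\beta\alpha$ has the same property, since $\alpha'+\beta=-w_\beta\gamma$. By Lemma 3, $\alpha+\alpha'=\langle\alpha,\beta^\vee\rangle\beta$ is a nonnegative multiple of $\beta$. So $\alpha$ and $\alpha'$ are not both negative, and we may assume $\alpha>0$.

Put $X(t)=u_\alpha(t)X\in s+E(\Phi^+)$. By Lemma 3, $\gamma+\alpha$ is too long to be a root, so $[e_\alpha,e_{-\gamma}]=\pm e_{-\beta}$. The coefficient of $t$ in $X(t)(e_{-\gamma})$ is thus $\pm X(e_{-\beta})\ne0$.

We may therefore choose $\theta\notin\Phi_s$, of least height $h$, such that the polynomial $X(t)_\theta$ is nonzero. It vanishes at $t=0$, so it is not constant. For each $t\in k$, apply Lemma 1 to $X(t)$ with this $h$, obtaining $g_t\in U$. Then
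$$s_t=u_\alpha(-t)g_t^{-1}s$$
is a semisimple part of $X$. Since $u_\alpha(-t)$ fixes $s$, the congruence in Lemma 1 gives $(s_t)_\theta=X(t)_\theta$. So $s_t$ takes infinitely many values. This proves part 1.

*Example.* Let $G=\mathrm{SO}_{2n+1}$ with $n\ge2$ and $p=2$. By §3, Step 3, the product of the $a_\alpha$ over long roots extends to a nonzero invariant. Where it does not vanish, $\Phi_s$ is the set of short roots, so $\Psi_s=\Phi_s$. Semisimple elements are not dense [ST, Theorem 1.1(iv)]. Thus a general element of $\mathfrak{so}_{2n+1}^*$ has infinitely many Jordan decompositions.

### 4.4. Proof of part 2

Let $p=2$ and $G=\mathrm{Sp}(V)$, with symplectic coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ on $V$. The module $\mathfrak g$ is the space of symmetric tensors in $V\otimes V$, so $\mathfrak g^*$ is the space of quadratic forms on $V$. Put
$$s=x_1y_1+x_2y_2+x_3y_3,\qquad\nu=x_1x_2+x_1x_3+x_2x_3,\qquad X=s+\nu.$$
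The diagonal torus and the short root groups lie in the orthogonal group of $s$. So $\Phi_s$ contains all short roots, by (1). The weights of the $x_ix_j$ with $i<j$ are short roots lying in one positive system. Thus $X=s+\nu$ is a Jordan decomposition.

Change coordinates by
$$\tilde x_1=x_1+x_3,\quad\tilde x_2=x_2+x_3,\quad\tilde x_3=x_3,\qquad\tilde y_1=y_1,\quad\tilde y_2=y_2,\quad\tilde y_3=y_1+y_2+y_3+x_3.$$
Then
$$\tilde s:=\sum\tilde x_i\tilde y_i=s+x_3^2,\qquad\tilde\nu:=\tilde x_1\tilde x_2=\nu+x_3^2.$$
The forms $s$ and $\tilde s$ have the same polarization, so the new coordinates are symplectic. Hence $X=\tilde s+\tilde\nu$ is also a Jordan decomposition.

The form $\tilde\nu$ is reducible, while $\nu=\tilde x_1\tilde x_2+\tilde x_3^2$ is irreducible. So they are not conjugate. In particular no element of $C_G(X)$ carries $s$ to $\tilde s$, and Conjecture 8.4(ii) fails.

A two-dimensional subtorus of the new diagonal torus fixes $\tilde s$ and $\tilde\nu$, hence $X$. On the other hand, let $D$ be a torus fixing both $X$ and $s$. It fixes $\nu$. It therefore preserves the zero set of $\nu$ on the radical of its polarization, which is the Lagrangian $K=\{x_1=x_2=x_3=0\}$. Since $K\cong(V/K)^*$, the torus $D$ acts faithfully on $V/K$. There it preserves the nonsingular ternary form $\nu$, whose orthogonal group has rank one. So $\dim D\le1$, and Conjecture 8.4(i) fails.

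### 4.5. Proof of part 3

Let $D$ be a maximal torus of the reductive group $H=C_G(X)^\circ_{\rm red}$, and put $M=C_G(D)$. Then $X$ lies in $E^D$, which is the adjoint or coadjoint module of $M$. Apply the surjectivity of $\pi$ to $M$. For a suitable Borel subgroup $B_M$, the element $X$ lies in a $B_M$-stable affine space $s+E(\Phi_M^+)$, of dimension $\dim B_M-\operatorname{rk}G$. Hence $\dim C_M(X)\ge\operatorname{rk}G$. But $C_M(X)^\circ_{\rm red}\subset C_H(D)=D$. So $D$ is a maximal torus of $G$, and $X$ is semisimple. ∎

## 5. Proof of Theorem C for odd $p$

By Theorem A it suffices to treat $\mathfrak g$. Moreover $k[\mathfrak g]^G=k[\mathfrak t]^W$, unless $p=2$ and $G$ has a symplectic direct factor. These rings are positively graded, so the quotient is smooth if and only if the ring is polynomial on homogeneous generators. In particular, a product of such quotients is an affine space if and only if each factor is.

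Put $Y=X_*(T)$ and $Q=\mathbb Z\Phi^\vee$. We use three standard results, in which $\Gamma\subset\mathrm{GL}(V)$ is a finite group.

- **(P1)** (Serre; see [Bo, Ch. V, §5, exercises] and [KM].) If $k[V]^\Gamma$ is polynomial, then the pointwise stabilizer of any subspace has polynomial invariants and is generated by pseudo-reflections.
- **(P2)** ([DK, §3.7].) Suppose $\dim V$ homogeneous invariants have only $0$ as a common zero, and their degrees have product $|\Gamma|$. Then they freely generate $k[V]^\Gamma$. Conversely, the degrees of free generators have product $|\Gamma|$.
- **(P3)** ([De].) If $p$ is not a torsion prime and no root vanishes on $\mathfrak t$, then $k[\mathfrak t]^W$ is polynomial.

Let $p$ be odd. For $\mathrm{PGL}_3$ with $p=3$ and simple roots $\alpha,\beta$, the invariants $\alpha-\beta$ and $\prod_{\gamma\in\Phi}\gamma$ satisfy (P2). Together with (P3), this proves sufficiency in parts 1 and 2. For necessity, remove all direct factors $\mathrm{PGL}_3$ if $p=3$, and combine (P1) with the next two lemmas.

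**Lemma 5.** *Suppose $p\ge5$, or $p=3$ and $G$ has no direct factor $\mathrm{PGL}_3$. If $w\in W$ acts on $\mathfrak t$ as a pseudo-reflection and fixes $v$, then $w\in W(\Phi_v)$.*

*Proof.* By Minkowski's lemma, $W$ acts faithfully on $Y/pY$. If $w$ has order prime to $p$, averaging shows that $\operatorname{rk}Y^w=\dim\mathfrak t^w$. So $w=w_\alpha$ for some root $\alpha$, and $\alpha(v)=0$ because $h_\alpha\ne0$.

Otherwise $w$ has order $p$. The saturated sublattice $\ker(1+w+\dots+w^{p-1})$ of $Y$ is a projective $\mathbb Z[\zeta_p]$-module of some rank $b\ge1$. Modulo $p$ it is a sum of $b$ Jordan blocks of size $p-1$. Hence $b(p-2)\le1$, so $p=3$ and $b=1$.

Thus $w$ fixes a subspace of codimension two in $Y\otimes\mathbb R$. It lies in a parabolic subgroup of rank two, necessarily of type $A_2$ or $G_2$. So $w=w_\alpha w_\beta$, where either $\alpha,\beta$ are joined by a single edge in the Dynkin diagram of some base, or they form a base of the long roots of a $G_2$ component.

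If $h_\alpha,h_\beta$ are independent, then $w_\alpha v=w_\beta v$ forces $\alpha(v)=\beta(v)=0$, and we are done. If they are dependent, pairing a relation with $\alpha$ shows that $\alpha^\vee-\beta^\vee\in3Y$. This is impossible in the $G_2$ case, where $\alpha^\vee,\beta^\vee$ form a basis of a direct summand of $Y$.

In the other case, no further node $\gamma$ is adjacent to $\alpha$ or $\beta$, since it would satisfy $\langle\gamma,\alpha^\vee-\beta^\vee\rangle\in\{\pm1,\pm2\}$. So $\alpha,\beta$ span an $A_2$ component whose coweight lattice lies in $Y$. That lattice splits off and gives a direct factor $\mathrm{PGL}_3$, a contradiction. ∎

The next lemma goes back to Steinberg [St]. We include a proof.

**Lemma 6.** *If $p$ is an odd torsion prime, then some $v\in\mathfrak t$ is fixed by an element of $W\setminus W(\Phi_v)$.*

*Proof.* First suppose $Y/Q$ has $p$-torsion, and put $Y_1=Y\cap\mathbb RQ$. The stabilizer of an alcove in $Y_1\rtimes W$ is a complement to $Q\rtimes W$. It therefore contains an element $\tau$ of order $p$, with $\tau(0)\in Y\setminus Q$. Let $w$ be the linear part of $\tau$, let $y=\sum_{i=0}^{p-1}\tau^i(0)$, and let $v\in\mathfrak t$ be the image of $y$.

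The point $x=y/p$ is fixed by $\tau$, so $x-wx\in Y\setminus Q$. In particular $wv=v$. Every $\alpha\in\Phi_v$ is integral on $x$, so $x-w'x\in Q$ for all $w'\in W(\Phi_v)$. Hence $w\notin W(\Phi_v)$.

In the remaining cases, $p=3$ and $\Phi$ has a component $F_4,E_6,E_7$ or $E_8$, or $p=5$ and it has a component $E_8$. By the tables in [Bo], that component has a long simple root $\beta$ with coefficient $p$ in the highest root $\theta$, and with $2\varpi_\beta^\vee\in Q$. Let $v_0\in\mathfrak t$ be the image of $2\varpi_\beta^\vee$. A base of $\Phi_{v_0}$ is obtained by replacing $\beta$ with $-\theta$, so its coroot lattice has index $p$ in $Q$.

The first case, applied to $(Y,\Phi_{v_0})$, gives $v_1\in Y/pY$ and $w\in W(\Phi_{v_0})$ with $wv_1=v_1$ and $w\notin W(\Phi_{v_0}\cap\Phi_{v_1})$. Take $v=v_0+cv_1$ with $c\in k\setminus\mathbb F_p$. ∎

## 6. Proof of Theorem C for $p=2$

Let $V=Y/2Y$, and let $\overline W$ be the image of $W$ in $\mathrm{GL}(V)$. Its pseudo-reflections are transvections. Let $\varepsilon_i$ be the standard basis of $\mathbb Z^n$, and put
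$$\rho=(\tfrac12,\dots,\tfrac12),\qquad\Lambda=\mathbb Z^n+\mathbb Z\rho,\qquad M_n=\mathbb F_2^n/\langle(1,\dots,1)\rangle.$$
Write $D_n\subset\mathbb Z^n$ for the lattice of vectors with even sum.

We have $\Lambda/2\Lambda=M_n\oplus\mathbb F_2\rho$. The sign change on a set $I$ fixes $M_n$ and sends $\rho$ to $\rho+\sum_{i\in I}\varepsilon_i$. So for $n\ge3$, a Weyl group of type $B_n$, $C_n$ or $D_n$ has image $\Omega\rtimes\mathfrak S_n$ in $\mathrm{GL}(\Lambda/2\Lambda)$. Here $\Omega\subset M_n$ is the image of the permitted sign changes.

### 6.1. The polynomial cases

**Immediate cases.** Theorem A covers $\mathrm{Sp}_{2n}$, and (P3) covers $\mathrm{SL}_n/\mu_d$ for $d$ odd and $n\ge3$. For $\mathrm{SO}_N$, the group $\overline W$ is a symmetric group permuting a basis. For $G_2$ it is $\mathrm{GL}_2(\mathbb F_2)$, whose invariants $x^2+xy+y^2$ and $xy(x+y)$ satisfy (P2).

**$\mathrm{Spin}_N$ for $N\ge7$** (as in [To]). The character lattice is $\Lambda$, with $n=\lfloor N/2\rfloor$. The invariants
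$$\sigma_2(\varepsilon),\ \dots,\ \sigma_n(\varepsilon),\qquad\prod_{\omega\in\Omega}(\rho+\omega)$$
vanish simultaneously only at $0$, since $\sigma_1(\varepsilon)=0$. Their degrees have product $n!\,|\Omega|$, so (P2) applies.

**$\mathrm{PSp}_{2n}$ and $\mathrm{PSO}_{2n}$ for odd $n\ge3$.** Here $Y=\Lambda$ and $\Omega=M_n$. Write points of $\mathfrak t$ as $\sum x_i\varepsilon_i+\lambda\rho$, where the $x_i$ are defined up to a common additive constant. Put
$$z_i=x_i(x_i+\lambda),\qquad y_i=z_i+\sum_jz_j.$$
Adding $c$ to all the $x_i$ adds $c(c+\lambda)$ to all the $z_i$. As $n$ is odd, the $y_i$ are well defined and have sum zero. Sign changes fix them, and $\mathfrak S_n$ permutes them.

If $\lambda,\sigma_2(y),\dots,\sigma_n(y)$ all vanish, then all $y_i$ vanish, so the $x_i$ are equal and the point is $0$. The degrees have product $2^{n-1}n!$, so (P2) applies.

**$\mathrm{PSO}_8$, $\mathrm{PSp}_8$ and $F_4$** (by the gluing construction of [KM]). In each case $Y\cong\Lambda$ with $n=4$, and $W$ contains $W(D_4)$ and preserves the plane $V_1=D_4/2\Lambda$. Let $N$ be the group, of order 16, of all automorphisms of $V$ that are trivial on $V_1$ and on $V/V_1$. The image of $W(D_4)$ has order $96$ and is trivial on $V/V_1$. Since $|\mathrm{GL}(V_1)|=6$, it contains $N$.

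A transvection acts nontrivially on at most one of $V_1$ and $V/V_1$, and $\overline W$ is generated by transvections. After choosing a complement $V_2$ to $V_1$, we get $\overline W=N\rtimes(\Gamma_1\times\Gamma_2)$, with $\Gamma_i\subset\mathrm{GL}(V_i)$ generated by transvections. Each $\Gamma_i$ has order $1$, $2$ or $6$, and has polynomial invariants.

For $y\in V_1^*$ put $F(y)=\prod_{x\in V_2^*}(y+x)$. This is additive in $y$, invariant under $N\Gamma_2$, and equivariant for $\Gamma_1$. Take the basic invariants of $\Gamma_2$, together with those of $\Gamma_1$ with each variable $y$ replaced by $F(y)$. They vanish simultaneously only at $0$, and their degrees have product $16|\Gamma_1||\Gamma_2|$. So (P2) applies.

These cases cover all almost simple groups outside the list in Theorem C, because
$$\mathrm{PGL}_2\cong\mathrm{SO}_3,\quad\mathrm{PSp}_4\cong\mathrm{SO}_5,\quad\mathrm{SL}_4/\mu_2\cong\mathrm{SO}_6,\quad\mathrm{PGL}_4\cong\mathrm{PSO}_6,\quad\mathrm{HSpin}_8\cong\mathrm{SO}_8.$$

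### 6.2. Stabilizers containing no transvection

For even $n\ge6$, put $f_i=\varepsilon_{2i-1}+\varepsilon_{2i}$ for $1\le i\le n/2$.

**$\mathrm{SL}_n/\mu_d$ ($d$ even), $\mathrm{PSp}_{2n}$ and $\mathrm{PSO}_{2n}$, for even $n\ge6$.** In the first case $\overline W=\mathfrak S_n$. In the other two, $\mathfrak S_n$ is the stabilizer of $\rho$. By (P1), it suffices to show that the invariants of $\mathfrak S_n$ are not polynomial.

In each case $Y\subset\mathbb Q^n$ contains all $\varepsilon_i-\varepsilon_j$ and the vector $\eta=\frac12(1,-1,\dots,1,-1)$. Differences of coordinates are integral on $Y$, which gives an $\mathfrak S_n$-equivariant map $V\to M_n$.

Let $K\subset V$ be spanned by $\eta$ and the $f_i-f_j$. It is fixed pointwise by $w=(12)(34)\cdots$. No difference of two coordinates vanishes on $K$: use $\eta$ for two indices in the same pair, and $f_i-f_l$, with $l$ a third pair, for indices in different pairs $i,j$. So a general element of $K\otimes k$ has distinct coordinates in $M_n\otimes k$.

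A nontrivial permutation fixing this element translates its coordinates by a nonzero constant. It is therefore a fixed-point-free involution, hence conjugate to $w$. But $w-1$ sends $\varepsilon_1-\varepsilon_3$ and $\varepsilon_1-\varepsilon_5$ to vectors with independent images $f_1+f_2$ and $f_1+f_3$ in $M_n$. So the pointwise stabilizer of $K$ is nontrivial and contains no transvection. Now apply (P1).

**Types $E_6$ and $E_8$.** Here $V=Q/2Q$, the quadratic form $q(x)=(x,x)/2$ is nondegenerate on $V$, and $\overline W=\mathrm O(V,q)$ [Bo, Ch. VI, §4, exercises]. Choose a totally singular plane $\langle a,b\rangle$. The map
$$x\mapsto x+(x,a)b+(x,b)a$$
is a nontrivial isometry fixing $K=\langle a,b\rangle^\perp$ pointwise. An orthogonal transvection has the form $x\mapsto x+(x,c)c$ with $q(c)=1$. It could fix $K$ pointwise only if $c\in\langle a,b\rangle$, which is impossible. Again apply (P1).

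### 6.3. Type $E_7$ and the half-spin groups

**Lemma 7.** *Suppose $\Gamma\subset\mathrm{GL}_r(\mathbb F_2)$ has order $2^{r-1}$, contains at most $r$ transvections, and fixes three independent linear forms. Then its invariant ring is not polynomial.*

*Proof.* Suppose it is. The degrees of the generators are powers $2^{c_i}$ with $\sum c_i=r-1$, and at most $r-3$ of the $c_i$ are nonzero. Their Jacobian $J$ is nonzero by separability, and
$$\deg J=\sum(2^{c_i}-1)\ge\sum_{c_i>0}(2c_i-1)\ge2(r-1)-(r-3)=r+1.$$

The quotient map is étale at points with trivial stabilizer. So $J$ is a product of equations of fixed hyperplanes $H$ of transvections. Let the pointwise stabilizer $\Gamma_H$ have order $2^c$. In suitable coordinates $H=\{x_r=0\}$, and the invariants of $\Gamma_H$ are generated by $x_i(x_i+x_r)$ for $i\le c$ and $x_i$ for $i>c$. Their Jacobian is $x_r^c$.

The map $\mathbb A^r/\Gamma_H\to\mathbb A^r/\Gamma$ is étale at the image of a general point of $H$. So $J$ vanishes along $H$ to order $c$. This is at most $2^c-1$, the number of transvections in $\Gamma_H$. Summing over $H$ gives $\deg J\le r$, a contradiction. ∎

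By (P1), it remains to find, in each case, a subspace of $V$ whose pointwise stabilizer satisfies the hypotheses of Lemma 7.

**Type $E_7$.** Let $P$ be the coweight lattice. Then $V$ is one of the mutually dual spaces $Q/2Q$ and $P/2P$. The space $N=Q/2P$ is symplectic of dimension six, and $\overline W=W/\{\pm1\}\cong\mathrm{Sp}(N)$ [Bo, Ch. VI, §4, exercises].

Let $\Gamma$ be the pointwise stabilizer of a Lagrangian $K\subset N$. It has order $2^6$ and contains seven transvections of $N$. Since $N$ is a faithful subquotient of $V$, the group $\Gamma$ contains at most seven transvections of $V$.

In $P/2P$, the group $\Gamma$ is the pointwise stabilizer of $K$. The kernel of $Q/2Q\to N$ is spanned by the radical vector $2\varpi_7^\vee$, on which $q(x)=(x,x)/2$ is odd. So the two lifts of any vector of $N$ have different values of $q$. It follows that $\Gamma$ is also the pointwise stabilizer of the preimage of $K$ in $Q/2Q$. By duality, $\Gamma$ fixes at least three independent linear forms on either space. Lemma 7 applies with $r=7$.

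**$\mathrm{HSpin}_{2n}$ for even $n\ge6$.** Here $Y=D_n+\mathbb Z\rho$. The vectors $2\varepsilon_i$ have a common nonzero class $\zeta\in V$, which maps to zero in $\Lambda/2\Lambda$. Let $K\subset V$ be spanned by the $f_i$.

Suppose $w\in W$ fixes $K$ pointwise. Considering images in $M_n$ shows that $w$ preserves each plane $\Pi_i=\langle\varepsilon_{2i-1},\varepsilon_{2i}\rangle$. Since $\varepsilon_{2i-1}-\varepsilon_{2i}=f_i+\zeta$ in $V$, we get $wf_i=\pm f_i$ in $Y$. The pointwise stabilizer of $K$ in $W$ is thus the group $(\mathbb Z/2)^n$ generated by the reflections in the $n$ orthogonal roots $\varepsilon_{2i-1}\pm\varepsilon_{2i}$. Let $\Gamma$ be its image in $\overline W$.

Take $w$ in this group such that $w-1$ has rank at most one on $V$. Put $c_i=1$ if $w$ acts on $\Pi_i$ as a reflection, and $c_i=0$ if it acts as $\pm1$. For $i\ne l$, the image of $(w-1)(\varepsilon_{2i}+\varepsilon_{2l})$ in $M_n$ is $c_if_i+c_lf_l$. Two situations are excluded.

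- If $c_i=c_j=1$ with $i\ne j$, a third index $l$ gives independent images $f_i+c_lf_l$ and $f_j+c_lf_l$.
- If $w=-1$ on $\Pi_i$ and $w=1$ on $\Pi_j$, then $(w-1)(\varepsilon_{2i}+\varepsilon_{2j})=\zeta$, while $(w-1)\rho$ has nonzero image in $M_n$. These two vectors are independent.

So, up to sign, $w$ is the identity or one of the $n$ generating reflections. Those reflections act nontrivially on $V$. Hence $\Gamma$ has order $2^{n-1}$ and contains at most $n$ transvections.

Finally, the roots $\varepsilon_1-\varepsilon_2$, $\varepsilon_1+\varepsilon_2$ and $\varepsilon_3-\varepsilon_4$ define $\Gamma$-invariant linear forms on $V$. Their values on $(\rho,\ \varepsilon_1+\varepsilon_5,\ \varepsilon_3+\varepsilon_5)$ are $(0,1,0)$, $(1,1,0)$ and $(0,0,1)$, so they are independent. Lemma 7 applies with $r=n$. This completes the proof of Theorem C. ∎
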